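\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\DA}{\mathrm{DA}}
\newcommand{\DAn}{\mathrm{DA}^{\natural}}
\newcommand{\DAf}{\mathrm{DA}^{\flat}}
\newcommand{\D}{\mathcal D}
\newcommand{\indbl}{\mathrm{ind\text{-}dbl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
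\newcommand{\A}{\mathbb A}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bx}{\boxtimes}
\newcommand{\IHom}{\underline{\operatorname{Hom}}}
\newcommand{\IEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[K\"unneth formulas modulo phantoms]{Categorical K\"unneth formulas\\ for motives modulo phantoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richarz and Scholbach conjectured categorical K\"unneth formulas for ind-dualizable \'etale motives and for Weil motives. They proved them after killing all motives with vanishing adic realization. We show that it suffices to kill the compact ones, so that both conjectures follow from the usual conservativity conjecture. In this finer quotient, a compact motive on a product is built from exterior products if and only if its reductions modulo all primes are. The formula for ind-dualizable objects holds, for arbitrarily singular varieties, exactly when the K\"unneth formula holds for their geometric fundamental groups.
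\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local system on a product of connected spaces is a representation of a product of groups. For this reason it can be assembled from exterior products of local systems on the factors. One expects the same of motives. However, there is no known motivic t-structure that would turn a dualizable motive into a complex of representations, and a realization might lose information. In this paper we prove the expected statement after discarding only the compact motives with zero realization. Conjecturally, there are none besides $0$.

\subsection{The conjectures of Richarz and Scholbach}

Let $k$ be a field of finite Galois cohomological dimension. A \emph{variety} is a $k$-scheme of finite type. We write $\DA(X)$ for the category of \'etale motives on $X$ with integral coefficients, and $\DA(X)^\indbl$ for the subcategory generated under colimits by dualizable objects. The exterior product
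\[
\DA(X)\otimes_{\DA(k)}\DA(Y)\longrightarrow \DA(X\times Y)
\]
is fully faithful \cite[Proposition~4.6]{RS}. The following conjecture concerns its image. In part (2), $\DA(X^W)$ is the ind-completion of the category of compact motives on $X_{\bar k}$ that are equivariant under the Frobenius of $X$; on a product, one uses both partial Frobenii.

\begin{conjecture}[{\cite[Conjectures~1.2 and 1.6]{RS}}]\label{conj}
\leavevmode
\begin{enumerate}
\item If $Y$ is smooth, and if $\Char k=0$ or $Y$ is proper, then
\[
\DA(X)^\indbl\otimes_{\DA(k)}\DA(Y)^\indbl\xrightarrow{\ \cong\ }\DA(X\times Y)^\indbl.
\]
\item If $k$ is finite, then for all $X$ and $Y$,
\[
\DA(X^W)\otimes_{\DA(\bar k)}\DA(Y^W)\xrightarrow{\ \cong\ }\DA(X^W\times Y^W).
\]
\end{enumerate}
\end{conjecture}

The main results of \cite{RS}, Theorems~1.5 and 1.7 there, prove both statements for the quotient $\DAf=\DA/\ker\rho$ by the whole kernel of the adic realization $\rho$. They build on the analogues for sheaves in \cite{GKRV,HRS}, and to our knowledge they are the best results available for general motives.

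The kernel of $\rho$ contains non-compact objects, and it is non-zero over $\C$. It is not known whether $\DAf$ is compactly generated, so the resulting decompositions need not be finite. Moreover, to return from $\DAf$ to $\DA$ one needs $\rho$ to be conservative beyond compact objects. The usual conservativity conjecture \cite[\S2.1]{AyoConj} is a statement about compact objects only.

\subsection{The K\"unneth formula modulo phantoms}

Throughout, $\ell$ denotes a prime different from $\Char k$.

\begin{definition}
A \emph{phantom} is a compact motive $M$ with $\rho(M)=0$ or, equivalently \cite[Lemma~6.3]{RS}, with $M/\ell=0$ for all $\ell$. We let $\DAn(X)$ be the quotient of $\DA(X)$ by the localizing subcategory generated by the phantoms.
\end{definition}

These categories are compactly generated and inherit the six functors. There are localizations
\[
\DA(X)\longrightarrow\DAn(X)\longrightarrow\DAf(X).
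\]
The conservativity conjecture predicts that the first is an equivalence. The second is not an equivalence in general (Example~\ref{strict}).

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For arbitrary varieties $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item The exterior product is an equivalence
\[
\DAn(X)^\indbl\otimes_{\DAn(k)}\DAn(Y)^\indbl\xrightarrow{\ \cong\ }\DAn(X\times Y)^\indbl.
\]
\item For all connected components $X'\subset X_{\bar k}$ and $Y'\subset Y_{\bar k}$, the map of \'etale fundamental groups $\pi_1(X'\times Y')\to\pi_1(X')\times\pi_1(Y')$ is an isomorphism.
\end{enumerate}
In particular, (1) holds if $\Char k=0$ or if one of $X$, $Y$ is proper.
\end{theorem}

Since dualizable objects of $\DAn$ are compact, (1) says that each of them is a retract of a \emph{finite} colimit of exterior products. Passing to $\DAf$ gives back the decomposition of \cite{RS} for all dualizable objects that come from compact motives, now in finitely many steps and without a smoothness assumption.

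Theorem~\ref{intro:main} follows from a description of the image of the exterior product, which needs no hypothesis on $X$ and $Y$. Call an object on $X\times Y$ \emph{decomposable} if it lies in the thick subcategory generated by exterior products of compact objects.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{intro:criterion}
A compact object $P\in\DAn(X\times Y)$ is decomposable if and only if, for every $\ell$, the complex of \'etale sheaves $P/\ell$ is decomposable over $\bar k$.
\end{theorem}

In \cite{RS}, a candidate preimage of $P$ is given by a bar construction from \cite[A.5.7]{GKRV}, and it is compared with $P$ on one fiber. The error term is not known to be compact, so conservativity on compact objects says nothing about it. We use instead that the endomorphisms of the error term form an algebra, and prove the following.

\begin{theorem}[Theorem~\ref{thm:algebra}]\label{intro:algebra}
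An ind-dualizable algebra in $\DAn(X)$, with $X$ connected, is zero if its fiber at one closed point is zero.
\end{theorem}

The main point is that the Betti numbers of a dualizable object of $\DAn(X)$ are constant along $X$ for \emph{every} Weil cohomology with coefficients in a periodic field of characteristic zero that kills the phantoms (Theorem~\ref{thm:betti}). No sheaf theory is available for these cohomologies. As a substitute we build, on a curve, an algebra that trivializes the given motive, in the manner of a Picard--Vessiot ring. The prototype for this argument is the theorem of Voevodsky and Voisin that algebraically trivial cycles are tensor nilpotent \cite{Voe,Voi}, which concerns constant families.

\subsection{The case of Weil motives}

Combining Theorem~\ref{intro:criterion} with Drinfeld's lemma for torsion sheaves \cite{HRS} gives the second K\"unneth formula.

\begin{theorem}[Theorem~\ref{thm:weil}]
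If $k$ is finite, then for all varieties $X$ and $Y$ the exterior product is an equivalence
\[
\DAn(X^W)\otimes_{\DAn(\bar k)}\DAn(Y^W)\xrightarrow{\ \cong\ }\DAn(X^W\times Y^W),
\]
and the same holds for ind-dualizable objects.
\end{theorem}

\subsection{Consequences for \'etale motives}

\begin{corollary}[Corollary~\ref{cor:DA}]
Suppose that, for one $\ell$, the $\Q_\ell$-adic realization is conservative on compact rational motives over the algebraic closure of the prime field of $k$. Then both parts of Conjecture~\ref{conj} hold, and the smoothness assumption in part (1) is unnecessary.
\end{corollary}

We do not prove Conjecture~\ref{conj} unconditionally. Two results indicate what stands in the way. First, Theorem~\ref{intro:criterion} is optimal: it holds for $\DA$ itself if and only if there are no non-zero phantoms (Proposition~\ref{prop:optimal}). Second, already for smooth projective surfaces $X$ and $Y$, Conjecture~\ref{conj}(1) implies the algebraicity of certain exceptional Hodge classes on abelian varieties that are not of CM type (Proposition~\ref{prop:hodge} and Example~\ref{ex:hodge}).

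\section{Motives modulo phantoms}

\subsection{Recollections}

For a variety $T$, let $\Gamma(T,-)\colon\DA(T)\to\DA(k)$ be the pushforward. We often omit pullbacks from the base field in the notation, and a bar denotes base change to $\bar k$. We write $\map$ for mapping spectra and put $\pi_nM=\Hom(\one[n],M)$. We use the following facts.

\begin{enumerate}[label=(\Alph*)]
\item $\DA(T)$ is compactly generated and its unit is compact. Every compact object is dualizable on the strata of some stratification of $T$. The functors $f^*$, $f_*$, $f_!$, $M\otimes-$ and $\IHom(M,-)$, for $M$ compact, preserve colimits and compact objects. See \cite[Proposition~4.4, Lemma~4.5]{RS} and \cite[\S8]{AyoReal}.
\item The exponential characteristic $p$ of $k$ is invertible in $\DA(T)$. For $m$ prime to $p$, the $\Z/m$-modules in $\DA(T)$ form the derived category of \'etale sheaves of $\Z/m$-modules, compatibly with the six functors \cite{AyoReal,CD16}. We call its dualizable objects \emph{lisse}.
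\item If the spectrum of a field $L$ of finite cohomological dimension is a cofiltered limit of varieties $T_i$ along affine maps, then $\DA(L)^\omega=\colim\DA(T_i)^\omega$. Pullback along a universal homeomorphism is an equivalence. Pullback along a finite surjection is conservative on $\Q$-linear objects. See \cite[\S3]{AyoReal} and \cite[\S6.3]{CD16}.
\item The exterior product $\DA(X)\otimes_{\DA(k)}\DA(Y)\to\DA(X\times Y)$ is fully faithful \cite{JY}, \cite[Proposition~4.6]{RS}.
\end{enumerate}

By (C) we may and do assume that $k$ is perfect. By (A), $\DA(k)$ is generated by dualizable objects. Hence a lax $\DA(k)$-linear functor that preserves colimits is $\DA(k)$-linear. This applies to the functors in (A), and to the right adjoint of any $\DA(k)$-linear functor between compactly generated categories that preserves colimits and compact objects. If such a functor is fully faithful, it therefore remains so after tensoring with any $\DA(k)$-module \cite[Lemma~2.8]{RS}. In particular, (D) persists for submodules generated by compact objects, such as the ind-dualizable ones.

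\subsection{The finite localization}

The phantoms over $k$ form a thick tensor ideal of dualizable objects. Localizing away from them is given by an idempotent commutative algebra $\one^\natural=\one^\natural_k\in\DA(k)$. It kills all phantoms, and the fiber of $\one\to\one^\natural$ is a colimit of phantoms. We put $M^\natural=M\otimes\one^\natural$ and
\[
\DAn(T)=\Mod_{\one^\natural}\DA(T).
\]
The next lemma shows that this agrees with the definition in the introduction.

\begin{lemma}\label{lem:basic}
Let $T$ be a variety.
\begin{enumerate}
\item The kernel of $(-)^\natural\colon\DA(T)\to\DAn(T)$ is the localizing subcategory generated by the phantoms on $T$.
\item The functor $(-)^\natural$ commutes with the functors in \textup{(A)}, and $M^\natural/m=M/m$ for all $m\geq1$. The facts \textup{(A)--(D)} hold for $\DAn$.
\item A compact object of $\DAn(T)$ is zero if all its reductions modulo $\ell$ are zero. It is dualizable if they are all lisse.
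\item If $L/k$ is an extension of finite cohomological dimension, the pullback of $\one^\natural_k$ to $L$ is $\one^\natural_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel is generated by the objects $\Phi\otimes M$, with $\Phi$ a phantom over $k$ and $M$ compact. These are phantoms. Conversely, let $M$ be a phantom on $T$. The algebra $E=\Gamma(T,\IEnd(M))$ is a phantom over $k$, and $M$ is an $E$-module. So $M$ is a retract of $E\otimes M$, and $M^\natural=0$.

(2) The first claim holds by linearity, and the second because the fiber of $\one\to\one^\natural$ vanishes modulo $m$. The compact objects of $\DAn(T)$ are the retracts of the $M^\natural$ with $M$ compact. Thus (A)--(D) are obtained by base change along $\DA(k)\to\DAn(k)$.

(3) If $M$ is compact, then $M\oplus M[1]=N^\natural$ for some compact $N$, by the localization theorem of Thomason and Neeman \cite{Nee}. If the reductions of $M$ vanish, then $N$ is a phantom, and $M=0$ by (1). For the second claim, apply the first to the compact object
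\begin{equation}\label{eq:C}
C(M)=\cofib\big(\IHom(M,\one)\otimes M\to\IEnd(M)\big).
\end{equation}
It vanishes exactly when $M$ is dualizable, and its formation commutes with reduction modulo $\ell$.

(4) Phantoms pull back to phantoms, so it suffices to see that $\one^\natural_k$ kills every phantom $\Phi$ over $L$. By (C), $\Phi$ extends to a dualizable object on an integral variety dominated by $\Spec L$. The reductions of this extension are lisse and generically zero. So the extension is a phantom, and (1) applies.
\end{proof}

\begin{example}\label{strict}
The functor $\DAn(\C)\to\DAf(\C)$ is not an equivalence. We use Ayoub's example of a non-compact motive with zero realization \cite[\S2.1]{AyoConj}. Take algebraically independent $t_1,t_2,\ldots\in\C^\times$ and form
\[
M=\colim\big(\one\xrightarrow{t_1}\one(1)[1]\xrightarrow{t_2}\one(2)[2]\to\cdots\big).
\]
The realizations of the transition maps vanish, so $\rho(M)=0$. Suppose that $M^\natural=0$. Then some symbol $\{t_1,\dots,t_n\}$ vanishes in $\DAn(\C)$. By Lemma~\ref{lem:basic}(4) and (C), it vanishes in $\DAn(U)$ for a smooth connected $\bar\Q$-variety $U$ on which the $t_i$ are algebraically independent units. Its class in the finitely generated group $H^n(U(\C),\Z)$ is then divisible by every integer, hence zero. But up to a non-zero scalar this is the class of $d\log t_1\wedge\dots\wedge d\log t_n$, and a non-zero logarithmic form has a non-zero class \cite[\S3.2]{DelHodge}.
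\end{example}

\section{Flat motives and motivic fields}\label{sec:fields}

In this section the base field $K$ is algebraically closed. We write $\D(T)\subset\DAn(T)$ for the subcategory of $\Q$-linear objects. It is compactly generated, with compact unit $\one^\natural\otimes\Q$. We use the same letter for an object of $\DA(T)$ and for its image in $\D(T)$.

\subsection{Flat motives}

\begin{definition}
An object $V\in\DA(T)$ is \emph{flat} if it is dualizable and $V/\ell$ is concentrated in degree $0$ for every $\ell$.
\end{definition}

Flat motives are stable under finite sums, tensor products, duals, Tate twists and pullback. The next lemma says that they become evenly finite-dimensional in the sense of Kimura \cite{Kim}. Conservativity is used in this way also in \cite{BonCons}.

\begin{lemma}\label{lem:even}
Let $T$ be smooth and connected, and let $V\in\DA(T)$ be flat. The rank $n$ of $V/\ell$ is independent of $\ell$. In $\D(T)$, the object $\Lambda^{n+1}V$ is zero and $\Lambda^nV$ is invertible.
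\end{lemma}

\begin{proof}
Each $V/m$ is a locally free sheaf of $\Z/m$-modules. The categorical dimension of $V$ lies in $\End(\one_T)=\Z[1/p]$. It is congruent to the rank of $V/\ell$ modulo every power of $\ell$, so the two are equal.

Let $N=V^{\otimes(n+1)}$ and $\alpha=\sum_\sigma\operatorname{sgn}(\sigma)\sigma\in\End(N)$. Then $\alpha$ vanishes modulo every $m$. Consider the fiber sequence
\[
\map(N_\Q,N)\to\map(N,N)\to\lim_m\map(N,N/m).
\]
We have $\pi_1\map(N,N/m)=0$ because $N/m$ is a sheaf, so $\alpha$ maps to zero in the limit. Hence $\alpha$ factors as $N\to N_\Q\to N$. The resulting composite
\[
\Lambda^{n+1}V_\Q\to N_\Q\to N\to N_\Q\to\Lambda^{n+1}V_\Q
\]
is multiplication by $(n+1)!$. Thus $\Lambda^{n+1}V_\Q$ is a retract of $N$. It is compact and $\Q$-linear, that is, a phantom.

It follows that in $\D(T)$ the Schur functors of all partitions with more than $n$ rows kill $V$ \cite[\S1]{DelTens}. Only such partitions occur in $\Lambda^2\Lambda^n$, since this functor kills $\Q^n$. So $L=\Lambda^nV$ has dimension $1$, and the symmetry of $L\otimes L$ is the identity. These two properties say that evaluation and coevaluation of $L$ are mutually inverse.
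\end{proof}

The following is a form of the basic lemma of Beilinson and Nori \cite{Nori}.

\begin{lemma}\label{lem:generate}
The flat motives generate $\D(K)^\omega$ as a thick subcategory.
\end{lemma}

\begin{proof}
By de Jong's theorem, $\D(K)^\omega$ is generated by the Tate twists of the $\Gamma(Z,\one)$ with $Z$ smooth, projective and connected; see \cite{BonRes}. We use induction on $d=\dim Z$, the case $d=0$ being clear. Choose smooth hyperplane sections $D_1,D_2$ that meet transversally. Let $j\colon Z\setminus(D_1\cup D_2)\to Z\setminus D_1$ be the inclusion, and put
\[
V=\Gamma(Z\setminus D_1,j_!\one)[d].
\]
By localization and purity, $\Gamma(Z,\one)$ is an iterated extension of shifts and twists of $V$ and of the motives of $D_1$, $D_2$ and $D_1\cap D_2$. By Artin vanishing, $V/\ell$ lies in degrees $\leq0$. By Poincar\'e duality, its dual is a twist of the same complex with $D_1$ and $D_2$ exchanged. So $V$ is flat.
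\end{proof}

\begin{construction}\label{frames}
Let $\mathcal C$ be a $\Q$-linear stable presentably symmetric monoidal category. By Iwanari's theorem \cite[\S3]{Iwa}, evaluation at the standard representation identifies the space of $\Q$-linear colimit-preserving symmetric monoidal functors $\mathrm{QCoh}(B\GL_{n,\Q})\to\mathcal C$ with the space of objects $V\in\mathcal C$ such that $\Lambda^{n+1}V=0$ and $\Lambda^nV$ is invertible.

Apply this to a non-zero flat motive $V$ as in Lemma~\ref{lem:even}, and let $\Fr(V)\in\D(T)$ be the image of the commutative algebra $\mathcal O(\GL_n)$. This \emph{frame algebra} has the following properties.
\begin{enumerate}
\item The $\Fr(V)$-module $V\otimes\Fr(V)$ is free of rank $n$.
\item $\Fr(V)$ is a direct sum of retracts of the flat motives $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$, and its unit is split injective.
\item A $\Q$-linear colimit-preserving symmetric monoidal functor that sends $V$ to $\one^{\oplus n}$ sends $\Fr(V)$ to the algebra $\mathcal O(\GL_n)\otimes\one$.
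\end{enumerate}
\end{construction}

\subsection{Motivic fields}

\begin{definition}
A \emph{motivic field} is a commutative algebra $B\in\D(K)$ such that $B$ generates $\Mod_B\D(K)$ and $\pi_*B=F[u^{\pm1}]$, where $F$ is a field and $u$ has degree $2$.
\end{definition}

Motivic fields are Weil spectra in the sense of \cite{AyoWeil}. Every $B$-module is a direct sum of copies of $B$ and $B[1]$. For compact $M\in\D(K)$, we denote by $b_B(M)$ the total number of these summands in $M\otimes B$.

The construction in part (2) of the next lemma is that of the chromatic Nullstellensatz at height zero \cite{BSY}. For part (3), compare \cite{Bal,BHR}. Given a commutative algebra $A$ and $x\in\pi_iA$, we write $A/\!/x=A\otimes_{\Q[x]}\Q$, where $\Q[x]$ is the free graded commutative algebra on a class of degree $i$.

\begin{lemma}\label{lem:fields}
\leavevmode
\begin{enumerate}
\item If $V\in\DA(K)$ is flat of rank $n$ and $B$ is a motivic field, then $V\otimes B\cong B^{\oplus n}$.
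\item Every non-zero commutative algebra $A\in\D(K)$ maps to a motivic field.
\item Let $f\colon\one\to H$ be a map in $\D(K)$ with $f\otimes B=0$ for all motivic fields $B$. Then $f^{\otimes r}=0$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No exterior power of $B[1]$ vanishes. Now use Lemma~\ref{lem:even}.

(2) A filtered colimit of non-zero algebras is non-zero, because the unit is compact. So $A$ stays non-zero if we tensor it with $\Q[u^{\pm1}]$ and with all the $\Fr(V)$. After this, by Lemma~\ref{lem:generate}, every commutative $A$-algebra generates its category of modules.

If $x\in\pi_0A$ is not a unit, then $A/\!/x$, the cofiber of $x$, is non-zero. If $x\in\pi_{-1}A$, then $\Q[x]$ is an extension of $\Q$ by $\Q[-1]$. So $A$ is an extension of $A/\!/x$ by a shift of itself, and again $A/\!/x\neq0$. A transfinite iteration of these two operations gives a non-zero algebra in which $\pi_{-1}$ vanishes and every non-unit of $\pi_0$ is zero. This is a motivic field.

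(3) Suppose that $\Sym(H)[f^{-1}]$ is non-zero. Then it maps to a motivic field $B$. The induced map $H\otimes B\to B$ sends $f$ to a unit, a contradiction. So $f^r=0$ in $\pi_0\Sym^rH$ for some $r$. As $f^{\otimes r}$ is invariant under the symmetric group, it is zero.
\end{proof}

\section{Vanishing along connected varieties}

\subsection{Constancy of Betti numbers}

We keep the notation of Section~\ref{sec:fields}.

\begin{theorem}\label{thm:betti}
Let $X$ be a connected variety over $K$, let $P\in\D(X)$ be dualizable, and let $B$ be a motivic field. Then $b_B(w^*P)$ is independent of $w\in X(K)$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a curve.}
Any two points of $X$ are joined by a chain of images of smooth connected affine curves. So we may assume that $X$ is such a curve. Let $L$ be an algebraic closure of its function field. By Lemma~\ref{lem:generate}, the pullback of $P$ to $L$ lies in the thick subcategory generated by one flat motive $V\neq0$, which we take of positive rank $n$.

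We may replace $X$ by its normalization in a finite extension of its function field. By (C), we can therefore assume that $V$ extends to a dualizable object of $\DA(U)$ for a dense open $U\subset X$, and that
\begin{equation}\label{eq:thick}
P|_U\text{ lies in the thick subcategory of }\D(U)\text{ generated by }V.
\end{equation}
The extension is flat, because its reductions are lisse and $U$ is connected. We fix a point $z\in U(K)$.

\smallskip
\emph{Step 2: substitutes for the fibers.}
For $w\in X(K)$, consider the affine curve $U_w=U\cup\{w\}$ and the inclusions $\iota\colon U\to U_w$ and $j\colon U\setminus\{w\}\to U_w$. For $M\in\D(U)$ put
\[
\psi_w(M)=w^*\iota_*M,\qquad F_w(M)=\Gamma\big(U_w,j_!(M|_{U\setminus\{w\}})\big).
\]
Localization, applied to $\iota_*M$, gives a fiber sequence
\begin{equation}\label{eq:F}
F_w(M)\to\Gamma(U,M)\to\psi_w(M).
\end{equation}
The three functors preserve colimits and are $\D(K)$-linear. The second arrow is a transformation of lax symmetric monoidal functors. For $w\in U$ we have $\psi_w=w^*$. Since $P$ is dualizable on all of $X$, the projection formula gives
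\begin{equation}\label{eq:proj}
\psi_w(P|_U\otimes M)=w^*P\otimes\psi_w(M).
\end{equation}

Let $W\in\DA(U)$ be flat. The sheaf $j_!(W/\ell)$ has no global sections, and it has no cohomology above degree $1$ because $U_w$ is an affine curve. Hence $F_w(W)[1]$, formed in $\DA(K)$, is flat. By Lemma~\ref{lem:fields}(1),
\begin{equation}\label{eq:odd}
\pi_0F_w(W\otimes B)=0.
\end{equation}

\smallskip
\emph{Step 3: a trivializing algebra.}
Put $R_0=\Fr(V)\otimes B$. Call a commutative $R_0$-algebra $R\in\D(U)$ \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item $\pi_0F_w(R)=0$ for all $w\in X(K)$, and
\item $\pi_{-1}(z^*R)=0$, and $\pi_0(z^*R)$ is an integral domain.
\end{enumerate}
The algebra $R_0$ satisfies (a) by \eqref{eq:odd} and Construction~\ref{frames}(2). It satisfies (b) because $z^*R_0\cong\mathcal O(\GL_n)\otimes B$, by Lemma~\ref{lem:fields}(1) and Construction~\ref{frames}(3). Filtered colimits of admissible algebras are admissible.

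We claim that if $R$ is admissible and $\epsilon\in\pi_{-1}R$, then $R/\!/\epsilon$ is admissible. As an algebra over $\Q[\epsilon]$, the field $\Q$ is resolved by $\Q[\epsilon,t]$ with $t$ of degree $0$ and $dt=\epsilon$. Filtering by the degree in $t$ shows that $R/\!/\epsilon$ is a sequential colimit of iterated extensions of copies of $R$, without shifts. This gives (a). The image of $\epsilon$ in $\pi_{-1}(z^*R)$ is zero. So $z^*(R/\!/\epsilon)$ is the polynomial algebra $(z^*R)[t]$, which gives (b).

By transfinite iteration we obtain an admissible algebra $R_1$ with $\pi_{-1}R_1=0$. By (a) and \eqref{eq:F}, the ring homomorphism
\[
\pi_0R_1=\pi_0\Gamma(U,R_1)\longrightarrow\pi_0\psi_w(R_1)
\]
is injective for every $w$. Taking $w=z$ shows that $\pi_0R_1$ is a domain. Let $R$ be obtained from $R_1$ by inverting all non-zero elements of $\pi_0R_1$. Then
\[
\pi_*R=\operatorname{Frac}(\pi_0R_1)[u^{\pm1}].
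\]
Moreover, $\psi_w(R)$ is the corresponding localization of $\psi_w(R_1)$. It is non-zero for every $w\in X(K)$, by the injectivity above.

\smallskip
\emph{Step 4: conclusion.}
The $R$-module $V\otimes R$ is free. By \eqref{eq:thick}, $P|_U\otimes R$ lies in the thick subcategory of $R$-modules generated by $R$. Since $\pi_*R$ is a graded field, it follows that
\[
P|_U\otimes R\cong R^{\oplus a}\oplus R[1]^{\oplus b}
\]
for some $a$ and $b$. Applying $\psi_w$ and \eqref{eq:proj}, we get an isomorphism of $\psi_w(R)$-modules
\[
(w^*P\otimes B)\otimes_B\psi_w(R)\cong\psi_w(R)^{\oplus a}\oplus\psi_w(R)[1]^{\oplus b}.
\]
The graded commutative ring $\pi_*\psi_w(R)$ is non-zero, so its free modules have a well-defined rank. Hence $b_B(w^*P)=a+b$ for every $w$.
\end{proof}

\subsection{Ind-dualizable algebras}

We return to the general base field $k$.

\begin{theorem}\label{thm:algebra}
Let $X$ be a connected variety and $x\in X$ a closed point. Let $S\in\DAn(X)^\indbl$ be an associative algebra with $x^*S=0$. Then $S=0$.
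\end{theorem}

\begin{proof}
The cohomology sheaves of $S/\ell$ are filtered colimits of locally constant sheaves, and their stalks at $x$ vanish. So $S/\ell=0$ for all $\ell$, and $S$ is $\Q$-linear.

The object $S$ is a filtered colimit of dualizable objects. Since the unit objects on $X$ and on $x$ are compact, the unit of $S$ factors through a map $f\colon\one\to H$, with $H$ dualizable and $x^*f=0$.

Let $y\colon\Spec K\to X$ be a geometric point. The connected component of $X_K$ that contains $y$ maps onto $X$, so it contains a $K$-point $x'$ over $x$. By Lemma~\ref{lem:basic}(4), we can pull $f$ back to $\D(X_K)$. For a motivic field $B$ and $w\in X_K(K)$, the difference
\[
b_B(w^*\cofib f)-b_B(w^*H)
\]
is $1$ if $w^*f\otimes B=0$, and it is $-1$ otherwise. It equals $1$ at $x'$. By Theorem~\ref{thm:betti} it equals $1$ at $y$, for every $B$. By Lemma~\ref{lem:fields}(3), some tensor power of $y^*f$ vanishes in $\D(K)$. The unit of the algebra $y^*S$ factors through this power, so $y^*S=0$.

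Suppose that $S\neq0$, and choose a minimal reduced closed $Z\subset X$ with $S|_Z\neq0$. By localization, $Z$ is irreducible. We know that $S$ vanishes at its geometric generic point. By (C), the unit of $S$ vanishes on a finite surjective cover of a dense open $Z^\circ\subset Z$, and so $S|_{Z^\circ}=0$. By minimality and localization we get $S|_Z=0$, a contradiction.
\end{proof}

\section{The K\"unneth formula for motives modulo phantoms}

\begin{definition}
An object of $\DAn(X\times Y)$ is \emph{decomposable}, respectively \emph{strongly decomposable}, if it lies in the thick subcategory generated by the $M\bx N$ with $M$ and $N$ compact, respectively dualizable. We use the same terms for $\DA$ and for complexes of $\F_\ell$-sheaves.
\end{definition}

A compact object that lies in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate. So a compact object is decomposable exactly when it is in the image of the exterior product. The same holds for strongly decomposable objects and the exterior product of the ind-dualizable categories.

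\subsection{Torsion sheaves}

For connected varieties $X$ and $Y$ over an algebraically closed field, let $\kappa(X,Y)$ be the kernel of the surjection $\pi_1(X\times Y)\to\pi_1(X)\times\pi_1(Y)$.

\begin{lemma}\label{lem:sheaves}
Let $k$ be algebraically closed, and let $\mathcal F$ be a lisse complex of $\F_\ell$-sheaves on $X\times Y$.
\begin{enumerate}
\item $\mathcal F$ is strongly decomposable if and only if, for all connected components $X'$ and $Y'$, the group $\kappa(X',Y')$ acts unipotently on its cohomology sheaves.
\item Let $X$ and $Y$ be smooth. If $\mathcal F|_{U\times V}$ is strongly decomposable for some dense opens $U\subset X$ and $V\subset Y$, then so is $\mathcal F$.
\item If $\mathcal F$ is strongly decomposable, then $\pr_{X*}\mathcal F$ is lisse, and its formation commutes with base change on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are connected.

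(1) Unipotence of the action defines a thick subcategory containing the exterior products. Conversely, by d\'evissage, let $\mathcal F$ be a simple locally constant sheaf on which $\kappa(X,Y)$ acts unipotently. This subgroup is normal, so it acts trivially. Thus $\mathcal F$ is a simple $\F_\ell[G\times G']$-module for finite quotients $G$ of $\pi_1(X)$ and $G'$ of $\pi_1(Y)$. It is a constituent of $E\otimes E'$ for simple modules $E$ and $E'$. As $\F_\ell$ is perfect, $E\otimes E'$ is semisimple, so $\mathcal F$ is a summand of it.

(2) By (1), we may assume that $\mathcal F$ is a simple sheaf. The map $\pi_1(U\times V)\to\pi_1(X\times Y)$ is surjective, so $\mathcal F|_{U\times V}$ is simple, and its monodromy factors through $\pi_1(U)\times\pi_1(V)$. The action of $\pi_1(U)$ is computed on a slice $U\times\{v\}\subset X\times\{v\}$, so it factors through $\pi_1(X)$. The same holds for $V$. By surjectivity, the monodromy of $\mathcal F$ factors through $\pi_1(X)\times\pi_1(Y)$.

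(3) For $E$ lisse we have $\pr_{X*}(E\bx E')=E\otimes\mathrm R\Gamma(Y,E')$. This follows from the projection formula and from Deligne's theorem that pushforward to a field commutes with every base change \cite[Th.~finitude, 1.9]{SGA45}.
\end{proof}

\subsection{The image of the exterior product}

Let $\mathcal S\subset\DAn(X\times Y)$ be the thick subcategory of compact objects $P$ such that $\bar P/\ell$ is strongly decomposable for every $\ell$. It contains all strongly decomposable objects.

\begin{lemma}\label{lem:push}
The objects of $\mathcal S$ are dualizable, and $\mathcal S$ is stable under duals and tensor products. For $P\in\mathcal S$, the object $\pr_{X*}P$ is dualizable, and its formation commutes with pullback to the closed points of $X$.
\end{lemma}

\begin{proof}
All objects involved are compact. By Lemma~\ref{lem:basic}(3), the claims can be checked modulo every $\ell$, and then over $\bar k$. There they follow from the definitions and Lemma~\ref{lem:sheaves}(3).
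\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ and $Y$ be varieties, and let $P\in\DAn(X\times Y)$ be compact. Then $P$ is decomposable if and only if $\bar P/\ell$ is decomposable for every $\ell$. The same holds with ``strongly decomposable'' in place of ``decomposable''.
\end{theorem}

\begin{proof}
In both cases the condition is clearly necessary.

\smallskip
\emph{The strongly decomposable case.}
Let $P\in\mathcal S$, and let $\mathcal K$ be the localizing subcategory generated by exterior products of dualizable objects. There is a fiber sequence
\[
P'\to P\to Q
\]
with $P'\in\mathcal K$ and $Q$ right orthogonal to $\mathcal K$. We have to show that $Q=0$. Note that $Q$ is a filtered colimit of objects of $\mathcal S$. By Lemma~\ref{lem:push}, for every $E\in\mathcal S$ the object $\pr_{X*}\IHom(E,Q)$ is ind-dualizable, and its formation commutes with pullback to closed points.

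Let $N\in\DAn(Y)$ be dualizable. The object $\pr_{X*}\IHom(\pr_Y^*N,Q)$ is ind-dualizable, and it is right orthogonal to all dualizable objects on $X$. Hence
\begin{equation}\label{eq:orth}
\pr_{X*}\IHom(\pr_Y^*N,Q)=0.
\end{equation}
By the projection formula, $\pr_{X*}\IHom(-,Q)$ vanishes on the generators of $\mathcal K$, and so on $P'$. Therefore the algebra
\[
S:=\pr_{X*}\IEnd(Q)\cong\pr_{X*}\IHom(P,Q)
\]
is ind-dualizable.

Let $x\in X$ be a closed point. Write $Q_x$ and $P_x$ for the restrictions to $x\times Y$, and $g\colon x\times Y\to Y$ for the projection, which is finite \'etale. Pulling \eqref{eq:orth} back to $x$ shows that $Q_x$ is right orthogonal to $g^*N$ for all dualizable $N$. Every dualizable object $N'$ on $x\times Y$ is a retract of $g^*g_*N'$, and $g_*N'$ is dualizable. Since $Q_x$ is ind-dualizable, we get $Q_x=0$. So $x^*S$, which is the pushforward of $\IHom(P_x,Q_x)$ to $x$, vanishes.

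By Theorem~\ref{thm:algebra}, applied to each connected component of $X$, we have $S=0$. Thus the identity of $Q$ is zero.

\smallskip
\emph{The decomposable case.}
We may assume that $X$ and $Y$ are reduced, and we use induction on $\dim X+\dim Y$. For each $\ell$ there are dense opens $U_\ell\subset X$ and $V_\ell\subset Y$ such that $\bar P/\ell$ is strongly decomposable on $\bar U_\ell\times\bar V_\ell$. In particular the object $C(P)$ of \eqref{eq:C} vanishes modulo $\ell$ on $U_\ell\times V_\ell$.

Choose a stratification with connected strata on which $C(P)$ is dualizable. The support of each $C(P)/\ell$ is a union of strata, so only finitely many supports occur. Hence there are smooth dense opens $U\subset X$ and $V\subset Y$ such that $P/\ell$ is lisse on $U\times V$ for all $\ell$ at once. By Lemma~\ref{lem:sheaves}(2) and the first case, $P|_{U\times V}$ is strongly decomposable.

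The restrictions of $P$ to $(X\setminus U)\times V$ and to $X\times(Y\setminus V)$ are decomposable by induction. Extension by zero along a product of immersions commutes with exterior products. So $P$ is decomposable, by localization.
\end{proof}

\subsection{Ind-dualizable motives}

\begin{theorem}\label{thm:main}
The exterior product
\[
\DAn(X)^\indbl\otimes_{\DAn(k)}\DAn(Y)^\indbl\longrightarrow\DAn(X\times Y)^\indbl
\]
is an equivalence if and only if $\kappa(X',Y')=1$ for all connected components $X'\subset\bar X$ and $Y'\subset\bar Y$. This is the case if $\Char k=0$ or if one of $X$, $Y$ is proper.
\end{theorem}

\begin{proof}
The functor is fully faithful by Lemma~\ref{lem:basic}(2). So it is an equivalence exactly when every dualizable object is strongly decomposable. If all the groups $\kappa(X',Y')$ are trivial, this holds by Lemma~\ref{lem:sheaves}(1) and Theorem~\ref{thm:criterion}.

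Conversely, let $G$ be a finite quotient of $\pi_1(X'\times Y')$. The corresponding cover is defined over a finite extension of $k$. So there is a finite \'etale map $g\colon T\to X\times Y$ such that $\F_\ell[G]$ is a summand of $(g_*\one/\ell)|_{X'\times Y'}$ for all $\ell$. If the dualizable object $g_*\one$ is strongly decomposable, then $\kappa(X',Y')$ acts unipotently on $\F_\ell[G]$. Its image in $G$ is then an $\ell$-group for every $\ell$, hence trivial.

The last claim is the K\"unneth formula for fundamental groups \cite[X.1.7 and XIII.4.6]{SGA1}.
\end{proof}

In positive characteristic the criterion also applies to some non-proper pairs. By purity of the branch locus, it holds if $X$ is smooth and $Y$ is the complement of a closed subset of codimension at least $2$ in a smooth proper variety.

\section{The K\"unneth formula for Weil objects}

Let $k$ be finite, and let $\varphi_X=\mathrm{Frob}_X\times\id$ be the partial Frobenius of $\bar X$. It is a universal homeomorphism over $\bar k$, so it defines a $\DAn(\bar k)$-linear action of $\Z$ on $\DAn(\bar X)$. As in \cite[\S7]{RS}, we let
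\[
\DAn(X^W)\subset\DAn(\bar X)^{h\Z}
\]
be the localizing subcategory generated by the equivariant objects $M$ whose underlying object $\bar M$ is compact. These generators are compact, and they are dualizable exactly when $\bar M$ is. We define $\DAn(X^W\times Y^W)$ in the same way, using the action of $\Z^2$ through $\varphi_X$ and $\varphi_Y$. The forgetful functors are conservative.

We use the following consequence of \cite[Theorem~1.3]{HRS}. A constructible complex of $\F_\ell$-sheaves on $\bar X\times\bar Y$ that admits a $\Z^2$-equivariant structure is decomposable. If it is lisse, it is strongly decomposable.

\begin{theorem}\label{thm:weil}
For all varieties $X$ and $Y$ over the finite field $k$, the exterior product
\[
\DAn(X^W)\otimes_{\DAn(\bar k)}\DAn(Y^W)\longrightarrow\DAn(X^W\times Y^W)
\]
is an equivalence. The same holds for the subcategories of ind-dualizable objects.
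\end{theorem}

\begin{proof}
Full faithfulness follows formally from (A) and (D) for $\DAn$ over $\bar k$; see \cite[Lemma~7.4]{RS}. We treat the two cases together. Let \emph{small} mean compact in the first case and dualizable in the second. Let $Q$ be a colimit of small Weil objects on the product, and suppose that $Q$ is right orthogonal to $M\bx N$ for all small Weil objects $M$ and $N$. We have to show that $Q=0$.

By the result just quoted and Theorem~\ref{thm:criterion}, the underlying object of a small Weil object on the product is decomposable, respectively strongly decomposable. So
\begin{equation}\label{eq:weil}
\bar Q\text{ is a colimit of objects }E\bx E'\text{ with }E\text{ and }E'\text{ small.}
\end{equation}

Fix a small $N\in\DAn(Y^W)$. On equivariant objects, the functor $-\bx N$ has the right adjoint
\[
H_N(-)=\big(\pr_{X*}\IHom(\pr_Y^*N,-)\big)^{h\varphi_Y}.
\]
The fixed points are a finite limit, so $H_N$ preserves colimits. It preserves small objects, by (A) in the first case and by Lemma~\ref{lem:push} in the second. Hence $H_N(Q)$ is a colimit of small Weil objects, and it is right orthogonal to all of them. So $H_N(Q)=0$. Forgetting the action of $\varphi_X$, we obtain
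\begin{equation}\label{eq:weil2}
\map(E\bx\bar N,\bar Q)^{h\varphi_Y}=0\quad\text{for every small }E\in\DAn(\bar X).
\end{equation}

Now fix such an $E$, with no equivariant structure. The object
\[
G_E(Q)=\pr_{Y*}\IHom(\pr_X^*E,\bar Q)
\]
is $\varphi_Y$-equivariant. For the same reasons as before, it is a colimit of small objects of $\DAn(Y^W)$. By \eqref{eq:weil2}, it is right orthogonal to all of them, so it vanishes. Thus $\bar Q$ is right orthogonal to all $E\bx E'$ with $E$ and $E'$ small. By \eqref{eq:weil}, $\bar Q=0$.
\end{proof}

\section{The conjectures for \'etale motives}

\subsection{Conservativity}

\begin{corollary}\label{cor:DA}
Let $k_0$ be the algebraic closure of the prime field of $k$. Suppose that, for one $\ell$, the $\Q_\ell$-adic realization is conservative on $\DA(k_0,\Q)^\omega$. Then Theorems~\ref{thm:criterion}, \ref{thm:main} and \ref{thm:weil} hold with $\DA$ in place of $\DAn$. In particular, Conjecture~\ref{conj} holds over $k$.
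\end{corollary}

\begin{proof}
A phantom over $k_0$ is a compact rational motive with zero $\Q_\ell$-adic realization, so it vanishes. By Lemma~\ref{lem:basic}(4), $\one^\natural_{\bar k}=\one$, so there are no non-zero phantoms over $\bar k$. A phantom over $k$ is $\Q$-linear and vanishes over $\bar k$, so it is zero by (C). Hence $\DAn=\DA$.
\end{proof}

Conversely, the criterion of Theorem~\ref{thm:criterion} forces all phantoms to be killed. Let $\Delta\colon\A^1\to\A^2$ be the diagonal. For a phantom $\Phi$ over $k$, all reductions of $\Delta_*\Phi$ are zero, and so they are decomposable.

\begin{proposition}\label{prop:optimal}
Let $A\in\DA(k)$ be a commutative algebra and $\Phi\in\DA(k)$ a phantom. Suppose that $P=A\otimes\Delta_*\Phi$ lies in the thick subcategory of $A$-modules generated by the $A\otimes(M\bx N)$ with $M$ and $N$ compact. Then $A\otimes\Phi=0$.

In particular, Theorem~\ref{thm:criterion} holds for $\DA$ if and only if there is no non-zero phantom over $k$.
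\end{proposition}

\begin{proof}
By (A), the $A$-module $P$ is dualizable on $U\times U$ for some dense open $U\subset\A^1$. Let $i$ be the diagonal of $U\times U$, and $j$ its open complement. The projection formula gives $P\otimes j_*\one=j_*j^*P=0$. The normal bundle of $i$ is trivial, so by purity $i^*j_*\one=\one\oplus\one(-1)[-1]$. Hence $i^*P=0$; that is, $A\otimes\Phi$ vanishes on $U$. It then vanishes over a finite extension of $k$. Being $\Q$-linear, it is zero.
\end{proof}

\subsection{A Hodge-theoretic obstruction}

Let $k=\C$. We show that Conjecture~\ref{conj}(1) itself produces algebraic cycles.

\begin{proposition}\label{prop:hodge}
Let $X$ and $Y$ be smooth and connected, and let $f\colon A\to X\times Y$ be a projective abelian scheme. Suppose that an idempotent $e\in\End(A)\otimes\C$ cuts out a summand $\mathbb V\bx\mathbb W$ of $R^1f_*\C$, where $\mathbb V$ and $\mathbb W$ are irreducible local systems.

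If $f_*\one\in\DA(X\times Y)$ is decomposable, then for all $(x,y)$ in a dense open subset, the involution of $(\mathbb V_x\otimes\mathbb W_y)^{\otimes2}$ that exchanges the two copies of $\mathbb W_y$ is induced by an algebraic cycle on $A_{x,y}^4$ with complex coefficients.
\end{proposition}

\begin{proof}
We use complex coefficients. Let $P$ be the summand of $f_*\one$ cut out by $e$ and by the K\"unneth projector in degree $1$ \cite{DM}. A \emph{Chow motive} on a variety $T$ is a retract of a finite sum of objects $g_*\one(i)[2i]$, with $g\colon Z\to T$ projective and $Z$ smooth. Chow motives generate the compact objects, and they have no extensions of positive degree between them \cite{Heb}.

Exterior products of Chow motives are Chow motives. By \cite[Theorem~4.3.2]{BonW}, their retracts form the heart of a bounded weight structure on the decomposable objects. The Chow motive $P$ has no extensions of positive degree to or from this heart, so it lies in the heart. We obtain Chow motives $M$ and $N$ and maps
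\[
P\xrightarrow{\ s\ }M\bx N\xrightarrow{\ r\ }P,\qquad rs=\id.
\]

Shrink $X$ and $Y$ so that $M$ and $N$ come from smooth projective families. Their Betti cohomology sheaves $\mathcal M^a$ and $\mathcal N^b$ are then semisimple local systems \cite[\S4.2]{DelHodge}. Put $E^a=\Hom(\mathbb V,\mathcal M^a)$ and $F^b=\Hom(\mathbb W,\mathcal N^b)$. By Schur's lemma, $s$ and $r$ act on the $\mathbb V\bx\mathbb W$-isotypic parts through a vector in $\bigoplus_aE^a\otimes F^{1-a}$ and a linear form on this space. Contracting the two along the $F^b$ gives an endomorphism $t$ of $\bigoplus_aE^a$. We have $\tr(t)=1$ because $rs=\id$.

Let $m$ be odd, and let $c_m$ be the cyclic permutation of $m$ factors. Letting $c_m$ act on the copies of $N_y$, we get an endomorphism
\[
r^{\otimes m}\circ(\id\otimes c_m)\circ s^{\otimes m}
\]
of the Chow motive $P_{x,y}^{\otimes m}$ over $\C$. On $(\mathbb V_x\otimes\mathbb W_y)^{\otimes m}$, it acts as $\tr(t^m)$ times the cyclic permutation of the copies of $\mathbb W_y$. No Koszul signs occur: in each term that contributes, the permuted factors have the same degree, and $c_m$ is an even permutation.

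There is an odd $m\geq3$ with $\tr(t^m)\neq0$. Indeed, take a polynomial $q$ with $q(0)=0$ and $q(\mu^2)=1$ for all non-zero eigenvalues $\mu$ of $t$; then $\tr(t\,q(t^2))=\tr(t)=1$. So $\id\otimes c_m$ is algebraic for some $m\geq3$. Its partial trace over one factor $P_{x,y}$ is $\pm\operatorname{rk}(\mathbb V)\cdot\id\otimes c_{m-1}$. By descending induction, $\id\otimes c_2$ is algebraic.
\end{proof}

\begin{example}\label{ex:hodge}
Abelian schemes over products that do not come from the factors go back to Faltings \cite{Fal}. Let $E$ be a quartic CM field. Take hermitian $E$-spaces $V$ and $W$ of dimension $3$, with signatures $(2,1),(3,0)$ and $(3,0),(2,1)$ at the two infinite places. Neat arithmetic subgroups of their special unitary groups define two compact ball quotients $X$ and $Y$, which are smooth projective surfaces. The hermitian space $V\otimes_EW$ defines an abelian scheme $f\colon A\to X\times Y$ of relative dimension $18$, with an action of $E$ up to isogeny.

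By Borel density, the four eigenspaces of $E$ on $R^1f_*\C$ are pairwise non-isomorphic, and each has the form $\mathbb V\bx\mathbb W$ with $\mathbb V$ and $\mathbb W$ irreducible of rank $3$. So a very general fiber has endomorphism algebra $E$, and is not of CM type. The divisor classes and Weil classes on its powers are invariant under $\mathrm{SL}(\mathbb V_x\otimes\mathbb W_y)$, whereas the involution in Proposition~\ref{prop:hodge} is not.

Since $f_*\one$ is dualizable, Conjecture~\ref{conj}(1) for this pair $X$, $Y$ implies that this exceptional class is algebraic. We know of no construction of such a cycle. It is not covered by the recently announced Hodge conjecture for CM abelian varieties \cite{OAI}.
\end{example}

\end{document}
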